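\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Sp{{\mathbb S}^{d-1}}
\def\ii{{\bf i}}
\def\oc{{\mathcal O}}
\def\hc{{\mathcal H}}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}

\begin{document}

\title[Purely imaginary scattering poles]{Domain monotonicity and its failure for purely imaginary scattering poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35P25, Secondary 35B34, 35L05, 47A56}

\begin{abstract}
Let $-\ii\sigma_k(K)$, $0<\sigma_1\le\sigma_2\le\dots$, be the purely imaginary scattering poles of the Dirichlet wave equation outside an obstacle $K\subset\R^d$, $d\ge3$ odd. Lax and Phillips proved in 1969 that $\sigma_k(K_2)\le\sigma_k(K_1)$ for all $k$ when $K_1\subset K_2$ are star-shaped. We show that for arbitrary obstacles in $\R^3$ this comparison theorem is true if and only if $k\le2$. Its failure is unbounded: for every odd $d\ge3$ and every $M$ there are smooth obstacles $K_1\subset K_2$, both diffeomorphic to a ball, with $\sigma_M(K_1)<\sigma_3(K_2)$. The monotonicity of $\sigma_1$ and $\sigma_2$ is also established for all $d\equiv1\pmod 4$.
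\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ be odd. By an obstacle we mean the closure $K$ of a non-empty bounded open set in $\R^d$ with $C^\infty$ boundary $\Gamma$, such that $\Omega=\R^d\setminus K$ is connected. The waves reflected by $K$ satisfy
\begin{equation}\label{eq:1.1}
\begin{cases} u_{tt}-\Delta u=0\ \ {\rm in}\ \R_t\times\Omega,\\ u=0\ \ {\rm on}\ \R_t\times\Gamma.\end{cases}
\end{equation}
The Dirichlet resolvent
$$R_K(\lambda)=(-\Delta_D-\lambda^2)^{-1}:L^2_{comp}(\overline\Omega)\longrightarrow L^2_{loc}(\overline\Omega)$$
continues meromorphically from $\im\lambda>0$ to $\C$ (see \cite{DZ}). Its poles are the scattering poles of $K$. The multiplicity of a pole is the dimension of the space spanned by the ranges of the singular Laurent coefficients. A purely imaginary pole $\lambda=-\ii\sigma$, $\sigma>0$, corresponds to an outgoing solution $e^{-\sigma t}v(x)$ of (\ref{eq:1.1}) which decays without oscillating. We list these numbers $\sigma$ with their multiplicities and introduce the counting function:
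$$0<\sigma_1(K)\le\sigma_2(K)\le\dots,\qquad N_K(\sigma)=\#\{k:\ \sigma_k(K)\le\sigma\}.$$

The basic results are due to Lax and Phillips \cite{LP}. They proved that $N_K(\sigma)\ge c\sigma^{d-1}$ for every obstacle and large $\sigma$. For {\bf star-shaped} obstacles they obtained an exterior counterpart of the domain monotonicity of the Dirichlet eigenvalues:
\begin{equation}\label{eq:1.2}
K_1\subset K_2\ \Longrightarrow\ \sigma_k(K_2)\le\sigma_k(K_1),\qquad k=1,2,\dots
\end{equation}
Further comparison theorems for purely imaginary poles were given by Ralston \cite{R}. Robin boundary conditions were treated by Beale \cite{B} and potentials of fixed sign by Vasy \cite{V}. In even dimensions the Dirichlet problem has no purely imaginary poles (see \cite{B}, \cite{CH}), so (\ref{eq:1.2}) is a question about odd dimensions only.

The proof of (\ref{eq:1.2}) has two steps. First, the poles are the values of $\sigma$ at which an eigenvalue of an auxiliary operator reaches a fixed level, and these eigenvalues are monotone with respect to the obstacle. This step needs no geometric hypothesis. Second, the dilations of a star-shaped obstacle are nested, so the eigenvalues are also monotone in $\sigma$. For a general obstacle the second step is not available, and the argument leaves open whether (\ref{eq:1.2}) remains true. The first step alone settles $k=1$. For $k\ge2$ we know of no earlier proof or counterexample.

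We answer this question by the following two theorems.

\begin{theorem}\label{th:1}
Let $K_1\subset K_2$ be arbitrary obstacles. Then $\sigma_1(K_2)\le\sigma_1(K_1)$. If $d=3$ or $d\equiv1\pmod4$, then also $\sigma_2(K_2)\le\sigma_2(K_1)$.
\end{theorem}

\begin{theorem}\label{th:2}
For every odd $d\ge3$ and every $M\in\N$ there exist obstacles $K_1\subset K_2$, both diffeomorphic to a closed ball, such that
$$N_{K_1}(1)\ge M,\qquad N_{K_2}(1)=2.$$
In particular, $\sigma_k(K_1)<\sigma_k(K_2)$ for $3\le k\le M$.
\end{theorem}

Thus for $d=3$ and for $d\equiv1\pmod4$ the implication (\ref{eq:1.2}) holds for all obstacles exactly when $k\le2$. Moreover, in no odd dimension can $N_{K_1}(\sigma)$ be bounded by a function of $N_{K_2}(\sigma)$. The only case of (\ref{eq:1.2}) which we do not decide is $k=2$ for $d=7,11,15,\dots$. Notice also that the obstacles in Theorem \ref{th:2} depend on $M$, so the theorem says nothing about the growth of $N_K(\sigma)$ as $\sigma\to\infty$ for a fixed $K$.

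Our examples consist of small balls joined by thin tubes. Two balls lie at distance one from each other and all the others are far away. The coupling between the pair and the distant balls is described by a matrix with two columns, and a pole appears whenever a singular value of this matrix passes through $1$. The entries grow exponentially with $\sigma$. However, we can place each distant ball so that its row becomes parallel to the dominant row at a prescribed value of $\sigma$. After a rescaling of $\sigma$, the square of the second singular value is then close to
\begin{equation}\label{eq:1.3}
g(t)=\sum_{i=1}^n c_i(t-\tau_i)^2e^{2\theta_it},\qquad c_i>0,\ \ \theta_i>0,\ \ \tau_i\in\R.
\end{equation}
A convexity argument shows that such a function can cross the level $1$ any given number of times. The replacement of small balls by point scatterers goes back to Foldy \cite{F} (see also \cite{AGHH}). The asymptotic number of complex resonances of point interactions, which is also sensitive to cancellations in the interaction matrix, was studied by Lipovsk\'y and Lotoreichik \cite{LL}.

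The plan of the paper is the following. In Section 2 we reduce the problem to a self-adjoint family of operators acting on distributions supported in $K$. Theorem \ref{th:1} is proved in Section 3. Section 4 contains the approximation for small balls. In Section 5 we construct disconnected obstacles with the properties required in Theorem \ref{th:2}, and in Section 6 we connect them. The functions (\ref{eq:1.3}) are studied in the Appendix.

\section{Reduction to the obstacle}

Write $d=2m+3$. The kernel of the free resolvent at $\lambda=-\ii\sigma$ is $\Phi_\sigma(x-y)$, where
\begin{equation}\label{eq:2.1}
\Phi_\sigma(x)=c_d\,G(\sigma,|x|),\qquad G(\sigma,r)=e^{\sigma r}p(\sigma r)\,r^{2-d}.
\end{equation}
Here $c_d>0$ and $p$ is a real polynomial of degree $m$ with $p(0)=1$. The physical half-plane corresponds to $\re\sigma<0$. We will also need the identity
\begin{equation}\label{eq:2.2}
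\Phi_\sigma(x)-\Phi_{-\sigma}(x)=(-1)^m\frac{\sigma^{d-2}}{2(2\pi)^{d-1}}\int_{\Sp}e^{\sigma\omega\cdot x}d\omega .
\end{equation}
Both formulae can be found in Section 3.1 of \cite{DZ}.

For a compact set $F$ let $\hc_F$ be the space of distributions in $H^{-1}(\R^d)$ supported in $F$. For an obstacle $K$ this is the dual of $H^1$ of the interior of $K$. If $\varphi\in\hc_F$, then $u=\Phi_\sigma*\varphi$ belongs to $H^1_{loc}(\R^d)$ and $(\sigma^2-\Delta)u=\varphi$. Set
$$q_\sigma(\varphi,\psi)=\la\Phi_\sigma*\varphi,\overline\psi\ra,\qquad q_\sigma(\varphi)=q_\sigma(\varphi,\varphi).$$
A dot will denote the derivative with respect to $\sigma$.

For $\sigma\le0$ the form $q_\sigma$ is a scalar product on $\hc_F$ whose norm is equivalent to that of $H^{-1}$. We equip $\hc_F$ with $q_0$. By elliptic regularity, convolution with $\Phi_\sigma-\Phi_0$ maps $\hc_F$ into $H^3_{loc}$. Therefore
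$$q_\sigma(\varphi,\psi)=q_0(T_F(\sigma)\varphi,\psi),$$
where $T_F(\sigma)-I$ is an entire family of compact operators, self-adjoint for real $\sigma$ and vanishing at $\sigma=0$. If $F\subset F'$, then $T_F(\sigma)$ is the compression of $T_{F'}(\sigma)$ to $\hc_F$.

For real $\sigma$ let $\mu_1(\sigma,K)\le\mu_2(\sigma,K)\le\dots$ be the min-max values of $T_K(\sigma)$. They are continuous in $\sigma$, equal to $1$ at $\sigma=0$, and
\begin{equation}\label{eq:2.3}
K_1\subset K_2\ \Longrightarrow\ \mu_j(\sigma,K_2)\le\mu_j(\sigma,K_1).
\end{equation}
This is a version of the first step in the argument of \cite{LP}. Denote by $I_K(\sigma)$ the number of negative eigenvalues of $T_K(\sigma)$. We say that $s>0$ is of {\bf negative type} if $\Ker T_K(s)\ne\{0\}$ and $\dot q_s$ is negative definite on this kernel.

\begin{lemma}\label{l:2.1}
Let $K$ be an obstacle and let $s>0$.

$(i)$ The point $-\ii s$ is a scattering pole if and only if $\Ker T_K(s)\ne\{0\}$.

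$(ii)$ If $s$ is of negative type, the multiplicity of the pole equals $\dim\Ker T_K(s)$. In this case all the eigenvalues of $T_K(\sigma)$ which vanish at $s$ pass from positive to negative values as $\sigma$ increases through $s$.
\end{lemma}

{\it Proof.} For $f\in L^2_{comp}(\overline\Omega)$ define $b(\sigma)f\in\hc_K$ by
$$q_0(b(\sigma)f,\psi)=\la\Phi_\sigma*f,\overline\psi\ra,\qquad\forall\psi\in\hc_K.$$
For $\sigma<0$ the function $u=\Phi_\sigma*(f-T_K(\sigma)^{-1}b(\sigma)f)$ lies in $H^1(\R^d)$ and solves $(\sigma^2-\Delta)u=f$ in $\Omega$. It is annihilated by $\hc_K$, so it vanishes on $K$. Hence
\begin{equation}\label{eq:2.4}
R_K(-\ii\sigma)f=\Phi_\sigma*\Bigl(f-T_K(\sigma)^{-1}b(\sigma)f\Bigr)\Big\vert_\Omega .
\end{equation}
By the analytic Fredholm theorem, (\ref{eq:2.4}) is an identity between meromorphic functions on $\C$. So there is no pole at $-\ii s$ if $T_K(s)$ is injective.

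Suppose that $T_K(s)$ is not injective. The leading Laurent coefficient of $T_K(\sigma)^{-1}$ at $s$ is self-adjoint and its range lies in $\Ker T_K(s)$. It can be written as $\sum_{j=1}^l\epsilon_jq_0(\cdot,\varphi_j)\varphi_j$ with $l\ge1$, $\epsilon_j=\pm1$ and linearly independent $\varphi_j\in\Ker T_K(s)$. The corresponding coefficient in (\ref{eq:2.4}) is
$$f\longmapsto-\sum_{j=1}^l\epsilon_j\Bigl(\int_\Omega f\,\overline{u_j}\,dx\Bigr)u_j\vert_\Omega,\qquad u_j=\Phi_s*\varphi_j .$$
Since $u_j=0$ on $K$ and $(s^2-\Delta)u_j=\varphi_j$, the functions $u_j\vert_\Omega$ are linearly independent. This coefficient therefore has rank $l$, which proves $(i)$.

By analytic perturbation theory, the eigenvalues vanishing at $s$ form analytic branches. Their derivatives at $s$ are the eigenvalues of the form $\dot q_s$ restricted to $\Ker T_K(s)$. If these are negative, then $T_K(\sigma)^{-1}$ has a simple pole and $l=\dim\Ker T_K(s)$. This gives $(ii)$. \hfill\qed\\

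We will use two consequences of this lemma.
\begin{itemize}
\item[(a)] If $T_K(s)$ and $T_K(s')$ are invertible, $0<s<s'$, and $I_K(s)\ne I_K(s')$, then there is a pole $-\ii\sigma$ with $s<\sigma<s'$.
\item[(b)] Call $K$ {\bf regular} if $T_K(1)$ is invertible and every $s\in(0,1)$ with $\Ker T_K(s)\neq\{0\}$ is of negative type. For a regular obstacle we have $N_K(1)=I_K(1)$.
\end{itemize}
The kernel, the index $I_K(\sigma)$ and the type depend only on the forms $q_\sigma$. They can be computed with any equivalent scalar product on $\hc_K$.

\section{The first two poles}

The following proposition replaces the dilation argument for the lowest eigenvalue.

\begin{proposition}\label{p:3.1}
Let $d=3$ or $d\equiv1\pmod4$, and let $K$ be an obstacle. If $s>0$ and $\mu_1(s,K)=0$, then $s$ is of negative type.
\end{proposition}

{\it Proof.} By hypothesis $q_s\ge0$ on $\hc_K$. Let $0\ne\varphi\in\Ker T_K(s)$.\\

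{\bf Case I.} $d=3$. We use a continuous form of the Schur product theorem. For $\delta>0$ we have $\Phi_{s-\delta}(x)=e^{-\delta|x|}\Phi_s(x)$, and
$$e^{-\delta|x|}=\int_{\R^3}P_\delta(\xi)e^{\ii\xi\cdot x}d\xi,\qquad P_\delta(\xi)=\frac{\delta}{\pi^2(\delta^2+|\xi|^2)^2}.$$
For $\psi\in C_0^\infty(\R^3)$ this yields
\begin{equation}\label{eq:3.1}
q_{s-\delta}(\psi)=\int_{\R^3}P_\delta(\xi)\,q_s(e^{\ii\xi\cdot x}\psi)\,d\xi .
\end{equation}
The same identity with $s$ replaced by $-1$ shows that
$$\int P_\delta(\xi)\|e^{\ii\xi\cdot x}\psi\|^2_{H^{-1}}d\xi\le\|\psi\|^2_{H^{-1}}.$$
Consequently, (\ref{eq:3.1}) extends by mollification to all compactly supported $\psi\in H^{-1}$.

Take $\psi=\varphi$. The integrand is non-negative, because $e^{\ii\xi\cdot x}\varphi\in\hc_K$. Since $q_s(\varphi)=0$, Fatou's lemma gives
$$-\dot q_s(\varphi)=\lim_{\delta\searrow0}\frac{q_{s-\delta}(\varphi)}{\delta}\ge\frac1{\pi^2}\int_{\R^3}\frac{q_s(e^{\ii\xi\cdot x}\varphi)}{|\xi|^4}\,d\xi .$$
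Suppose that the last integral vanishes. By continuity $q_s(e^{\ii\xi\cdot x}\varphi)=0$ for all $\xi$, and $q_s\ge0$ implies $e^{\ii\xi\cdot x}\varphi\in\Ker T_K(s)$. Differentiating at $\xi=0$, we see that all the distributions $x^\alpha\varphi$ belong to this finite dimensional space. Hence for $j=1,2,3$ there is a non-zero polynomial $Q_j$ with $Q_j(x_j)\varphi=0$. Thus $\varphi$ has finite support, which is impossible for a non-zero element of $H^{-1}(\R^3)$. We conclude that $\dot q_s(\varphi)<0$.\\

{\bf Case II.} $d\equiv1\pmod4$. Now $m$ is odd, and (\ref{eq:2.2}) reads
\begin{equation}\label{eq:3.2}
\Phi_s(x)=\Phi_{-s}(x)-\gamma\int_{\Sp}e^{s\omega\cdot x}d\omega,\qquad\gamma=\frac{s^{d-2}}{2(2\pi)^{d-1}} .
\end{equation}
Let $v_\omega\in H^1(\R^d)$ be equal to $e^{s\omega\cdot x}$ on $K$ and solve $(s^2-\Delta)v_\omega=0$ in $\Omega$. The maximum principle gives $v_\omega\le e^{s\omega\cdot x}$ in $\Omega$. Therefore, with $\nu$ the unit normal pointing into $\Omega$,
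$$\eta_\omega:=(s^2-\Delta)v_\omega=\pa_\nu\bigl(e^{s\omega\cdot x}-v_\omega\vert_\Omega\bigr)\,dS$$
is a non-zero positive measure with smooth density on $\Gamma$, and $\Phi_{-s}*\eta_\omega=v_\omega$.

For $f\in C(\Sp)$ put
$$\varphi_f=\int_{\Sp}f(\omega)\eta_\omega\,d\omega,\qquad({\mathcal K}f)(\omega)=\gamma\la\varphi_f,e^{-s\omega\cdot x}\ra .$$
The integral operator ${\mathcal K}$ has a continuous strictly positive kernel. By Jentzsch's theorem \cite{J}, its spectral radius $\rho$ is a simple eigenvalue with a positive eigenfunction $f_0$. From (\ref{eq:3.2}) we get
$$(\Phi_s*\varphi_f)(x)=\int_{\Sp}e^{s\omega\cdot x}(f-{\mathcal K}f)(\omega)\,d\omega,\qquad x\in K.$$
Hence $q_s(\varphi_{f_0})=(1-\rho)q_{-s}(\varphi_{f_0})$, and $q_s\ge0$ forces $\rho\le1$.

Now set $f(\omega)=\gamma\la\varphi,e^{-s\omega\cdot x}\ra$. The equality $\Phi_s*\varphi=0$ on $K$ means that $\Phi_{-s}*(\varphi-\varphi_f)=0$ on $K$. As $q_{-s}$ is positive definite, we get $\varphi=\varphi_f$, and so ${\mathcal K}f=f\ne0$. It follows that $\rho=1$ and that $\varphi$ is a multiple of the positive measure $\varphi_{f_0}$.

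Finally, $\pa_s\Phi_s(x)<0$ for $x\neq0$. Indeed,
$$\Phi_{-s}(x)=\int_0^\infty(4\pi t)^{-d/2}e^{-s^2t-|x|^2/4t}dt$$
has a negative derivative in $s$, while $s^{d-2}\int_{\Sp}\cosh(s\omega\cdot x)d\omega$ is increasing. Integrating against $\varphi_{f_0}\otimes\varphi_{f_0}$, we obtain $\dot q_s(\varphi)<0$. \hfill\qed\\

{\it Proof of Theorem \ref{th:1}.} In view of (\ref{eq:2.3}), it suffices to prove that
\begin{equation}\label{eq:3.3}
\sigma_k(K)=\inf\{\sigma>0:\ \mu_k(\sigma,K)\le0\}
\end{equation}
for the values of $k$ and $d$ in question. For $k=1$ this follows from Lemma \ref{l:2.1}$(i)$.

Let $k=2$. By Proposition \ref{p:3.1} and Lemma \ref{l:2.1}$(ii)$, the function $\mu_1(\cdot,K)$ changes sign from positive to negative at each of its zeros. Hence $\sigma_1=\sigma_1(K)$ is its only zero. Moreover, the multiplicity of the pole $-\ii\sigma_1$ equals $\dim\Ker T_K(\sigma_1)$. If this dimension is at least two, both sides of (\ref{eq:3.3}) are equal to $\sigma_1$. Otherwise $\mu_2>0$ on $[0,\sigma_1]$. Since $\mu_1<0$ for $\sigma>\sigma_1$, the next pole then occurs at the first zero of $\mu_2$. \hfill\qed

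\section{Obstacles formed by small balls}

Let $K$ be the union of closed balls $B_j$, $j=1,\dots,J$, with centres $z_j$ and radii $a_j\le a\le1/4$. Assume that $d_{ij}=|z_i-z_j|\ge1$ for $i\ne j$. We call $\alpha_j=a_j^{(d-2)/2}$ the {\bf strength} of $B_j$.

We have $\hc_K=\bigoplus_j\hc_{B_j}$. In this section and the next one we use on $\hc_K$ the orthogonal sum of the scalar products $q_0$ of the spaces $\hc_{B_j}$. Let $\widetilde T_K(\sigma)$ be the operator representing $q_\sigma$ in this scalar product.

Denote by $e_j$ the uniform measure on $\pa B_j$ with total mass $c_d^{-1/2}\alpha_j$. Its Newtonian potential equals $c_d^{1/2}\alpha_j^{-1}$ on $B_j$. Thus $e_j$ is a unit vector, and
\begin{equation}\label{eq:4.1}
\la\varphi,1\ra=c_d^{-1/2}\alpha_j\,q_0(\varphi,e_j),\qquad\varphi\in\hc_{B_j}.
\end{equation}
We write $\hc_K=\C^J\oplus\hc'$, where $\C^J$ is identified with the span of the $e_j$.

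\begin{lemma}\label{l:4.1}
Let $A(\sigma)$ be the $J\times J$ matrix with zero diagonal and with entries $A_{ij}=\alpha_i\alpha_jG(\sigma,d_{ij})$ for $i\ne j$. Then for complex $\sigma$, $|\sigma|\le3$, we have
\begin{equation}\label{eq:4.2}
|A_{ij}(\sigma)|\le C\alpha_i\alpha_je^{d_{ij}\re\sigma},
\end{equation}
\begin{equation}\label{eq:4.3}
\bigl\|\widetilde T_K(\sigma)-I-(A(\sigma)\oplus0)\bigr\|\le Ca\Bigl(1+\max_{i\ne j}\alpha_i\alpha_je^{d_{ij}\re\sigma}\Bigr).
\end{equation}
The constant $C$ depends only on $d$ and $J$.
\end{lemma}

{\it Proof.} Since $\Phi_\sigma(a_jx)=a_j^{2-d}\Phi_{a_j\sigma}(x)$, the diagonal block $T_{B_j}(\sigma)$ is unitarily equivalent to $T_{B}(a_j\sigma)$, where $B$ is the unit ball. Hence this block is $I+\oc(a)$.

For $|x|\ge1/2$ the function $\Phi_\sigma$ and its derivatives of order at most two are bounded by $Ce^{|x|\re\sigma}$. This gives (\ref{eq:4.2}). Next, by scaling from the unit ball, for $\varphi\in\hc_{B_j}$ and $u$ smooth near $B_j$ we have
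\begin{equation}\label{eq:4.4}
|\la\varphi,u\ra|\le C\alpha_j\|\varphi\|\sup_{B_j}\bigl(|u|+a_j|\nabla u|\bigr).
\end{equation}
For $i\ne j$, $x\in B_i$ and $y\in B_j$, write
$$\Phi_\sigma(x-y)=\Phi_\sigma(z_i-z_j)+\Psi(x,y).$$
By (\ref{eq:4.1}), the constant term produces exactly the entry $A_{ij}$. The remainder satisfies
$$|\Psi|+a|\nabla_x\Psi|+a|\nabla_y\Psi|+a^2|\nabla_x\nabla_y\Psi|\le Cae^{d_{ij}\re\sigma}.$$
Applying (\ref{eq:4.4}) in both variables, we bound its contribution by $Ca\alpha_i\alpha_je^{d_{ij}\re\sigma}$, and (\ref{eq:4.3}) follows. \hfill\qed

\section{Construction of disconnected obstacles}

In this section we prove the following

\begin{proposition}\label{p:5.1}
For every $M\in\N$ there exist finite unions of disjoint closed balls $F_1\subset F_2$ and numbers $1=s_0>s_1>\dots>s_M>0$ with the following properties.

$(i)$ Each $T_{F_1}(s_j)$ is invertible. Moreover, $I_{F_1}(s_j)=2$ for even $j$ and $I_{F_1}(s_j)=1$ for odd $j$.

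$(ii)$ The obstacle $F_2$ is regular and $I_{F_2}(1)=2$.
\end{proposition}

By Lemma \ref{l:7.1} in the Appendix, we can fix a function $g$ of the form (\ref{eq:1.3}), with pairwise distinct $\theta_1,\dots,\theta_n\in(0,1)$, such that
\begin{equation}\label{eq:5.1}
(-1)^j\bigl(g(-j)-1\bigr)>0,\qquad j=0,\dots,M.
\end{equation}
Fix also $\theta_0$ with $0<\theta_0<\min_{i\ge1}\theta_i$, and put $\theta_*=\theta_0$. The construction depends on a large parameter $L$, and all constants below are independent of $L$. Set
$$s_j=1-\frac jL,\qquad r_i=\theta_iL,\quad i\in\{*,0,1,\dots,n\}.$$

{\bf The centres.} Let $\kappa=(d-1)/2$. For $\sigma\in[1/2,2]$ and large $r$, (\ref{eq:2.1}) gives
$$\log|G(\sigma,r)|=\sigma r-\kappa\log r+m\log\sigma+\ell\Bigl(\frac1{\sigma r}\Bigr),$$
where $\ell$ is analytic near $0$. The sign of $G$ is constant in this region. Hence, uniformly for $0\le\delta\le1$, the function
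$$h(\sigma,r,\delta)=\log\frac{G(\sigma,r+\delta)}{G(\sigma,r)}$$
satisfies
\begin{equation}\label{eq:5.2}
h=\sigma\delta-\frac{\kappa\delta}r+\oc(r^{-2}),\qquad\pa_\sigma h=\delta+\oc(r^{-2}).
\end{equation}

Put $\delta_*=0$ and $\delta_0=1/2$. For $i=1,\dots,n$ use the intermediate value theorem to choose $\delta_i\in(0,1)$ such that
\begin{equation}\label{eq:5.3}
h\Bigl(1+\frac{\tau_i}L,r_i,\delta_i\Bigr)=h\Bigl(1+\frac{\tau_i}L,r_0,\delta_0\Bigr).
\end{equation}
The first relation in (\ref{eq:5.2}) implies
$$\delta_i=\frac12+\frac{\beta_i}L+\oc(L^{-2}),\qquad\beta_i=\frac\kappa2\Bigl(\frac1{\theta_i}-\frac1{\theta_0}\Bigr)\ne0 .$$
Write $h_i(\sigma)=h(\sigma,r_i,\delta_i)$, so that $h_*=0$. By (\ref{eq:5.2}) and (\ref{eq:5.3}), for $\sigma=1+t/L$ with $t$ bounded we obtain
\begin{equation}\label{eq:5.4}
h_0(\sigma)=\frac12+\oc(L^{-1}),\qquad h_i(\sigma)-h_0(\sigma)=\frac{\beta_i(t-\tau_i)}{L^2}+\oc(L^{-3}),\quad i\ge1.
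\end{equation}

All the centres lie in the plane of the first two coordinates. Two of them are $z=(0,0)$ and $z'=(-1,0)$. The others are the points $y_i$, $i\in\{*,0,\dots,n\}$, in the upper half-plane determined by
$$|y_i-z|=r_i,\qquad|y_i-z'|=r_i+\delta_i .$$
The cosine of the polar angle of $y_i$ is $\delta_i+\oc(L^{-1})$. As $L\to\infty$, this angle tends to $\pi/2$ for $i=*$ and to $\pi/3$ for the other indices. Hence for large $L$ we have
\begin{equation}\label{eq:5.5}
cL\le|y_i-y_j|\le\max(r_i,r_j),\qquad i\ne j.
\end{equation}

{\bf The radii.} The balls centred at $z$ and $z'$ both have strength $\alpha=e^{-\theta_0L/4}$. Let $\alpha_i$ be the strength of the ball centred at $y_i$, and put
\begin{equation}\label{eq:5.6}
w_i(\sigma)=\alpha\alpha_iG(\sigma,r_i)=w_i(1)\,e^{(\sigma-1)r_i}\,\frac{p(\sigma r_i)}{p(r_i)} .
\end{equation}
On $[1/2,2]$ the last quotient equals $\sigma^m+\oc(L^{-1})$ and has a bounded derivative. We determine the $\alpha_i$ by the conditions
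\begin{equation}\label{eq:5.7}
|w_*(1)|=|w_0(1)|=L^3,\qquad w_i(1)^2=\frac{1+e}{e}\,\frac{c_i}{\beta_i^2}\,L^4,\quad i\ge1 .
\end{equation}
Let $F_2$ be the union of all these balls. Let $F_1$ be obtained from $F_2$ by removing the ball centred at $y_*$.\\

{\bf The reduced operator.} By (\ref{eq:5.7}), we have $\alpha_i\le CL^{3+\kappa}e^{-r_i+\theta_0L/4}$. In particular, all the radii are exponentially small. Let $|\sigma|\le3$ and $\re\sigma\le1+1/L$. The quantities on the right hand side of (\ref{eq:4.2}) are bounded as follows:
\begin{itemize}
\item for the pair $(z,z')$, by $Ce^{-\theta_0L/2}$;
\item for the pairs $(z,y_i)$ and $(z',y_i)$, by $CL^{3+\kappa}$;
\item for the pairs $(y_i,y_j)$, thanks to (\ref{eq:5.5}), by
$$CL^{6+2\kappa}e^{\theta_0L/2-\min(r_i,r_j)}\le CL^{6+2\kappa}e^{-\theta_0L/2}.$$
\end{itemize}

Let $F$ be $F_1$ or $F_2$. Write the vectors of $\hc_F$ as $(\xi,\eta,\zeta)$, where $\xi\in\C^2$ corresponds to $z,z'$, the vector $\eta$ corresponds to the points $y_i\in F$, and $\zeta\in\hc'$. Lemma \ref{l:4.1} yields
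\begin{equation}\label{eq:5.8}
\widetilde T_F(\sigma)=\begin{pmatrix}I&W(\sigma)^t&0\\W(\sigma)&I&0\\0&0&I\end{pmatrix}+E(\sigma),
\end{equation}
where $E(\sigma)$ is exponentially small in $L$. The matrix $W$ has one row
$$\alpha\alpha_i\bigl(G(\sigma,r_i),\,G(\sigma,r_i+\delta_i)\bigr)$$
for each $y_i\in F$. For $\sigma\in[1/2,1]$ this row is $w_i(\sigma)(1,e^{h_i(\sigma)})$. By the Cauchy estimate on discs of radius $1/L$, there is $c>0$ such that for large $L$
\begin{equation}\label{eq:5.9}
\|E(\sigma)\|+\|\dot E(\sigma)\|\le\epsilon:=e^{-cL},\qquad0\le\sigma\le1 .
\end{equation}
For real $\sigma$ let $\rho_1\ge\rho_2\ge0$ be the singular values of $W(\sigma)$. The first term in (\ref{eq:5.8}) has the eigenvalues $1\pm\rho_1$, $1\pm\rho_2$, and the rest of its spectrum is $\{1\}$.\\

{\it Proof of Proposition \ref{p:5.1}$(i)$.} Let $F=F_1$ and $\sigma=1+t/L$ with $-M\le t\le0$. From (\ref{eq:5.4}), (\ref{eq:5.6}) and (\ref{eq:5.7}) we deduce that $w_0^2$ is of exact order $L^6$ and
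$$\tr W^tW=\sum_{i=0}^nw_i^2(1+e^{2h_i})=w_0^2\bigl(1+e+o(1)\bigr).$$
By the Cauchy--Binet formula,
$$\det W^tW=\sum_{0\le i<j\le n}w_i^2w_j^2\bigl(e^{h_i}-e^{h_j}\bigr)^2 .$$
The terms with $i\ge1$ are $\oc(L^4)=o(w_0^2)$. For the terms with $i=0$ we have
$$w_j^2\bigl(e^{h_j}-e^{h_0}\bigr)^2=(1+e)\,c_j(t-\tau_j)^2e^{2\theta_jt}+o(1).$$
Consequently, as $L\to\infty$,
$$\rho_1^2+\rho_2^2\longrightarrow\infty,\qquad\frac{\rho_1^2\rho_2^2}{\rho_1^2+\rho_2^2}\longrightarrow g(t).$$
This means that $\rho_1\to\infty$ and $\rho_2^2\to g(t)$. Taking $t=-j$ and using (\ref{eq:5.1}), (\ref{eq:5.8}) and (\ref{eq:5.9}), we obtain $(i)$ for large $L$. \hfill\qed\\

{\it Proof of Proposition \ref{p:5.1}$(ii)$.} Let $F=F_2$. For $0\le\sigma\le1/2$ we have $\|W(\sigma)\|\le CL^{3+\kappa}e^{-\theta_0L/2}$, so $\widetilde T_F(\sigma)$ is invertible.

Suppose now that $1/2\le\sigma\le1$, and write $W=w_0\widehat W$. Since $w_*=w_0$, the matrix $\widehat W$ contains the rows $(1,1)$ and $(1,e^{h_0})$, and $h_0\ge1/5$ by (\ref{eq:5.2}). Therefore
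\begin{equation}\label{eq:5.10}
|W\xi|\ge c|w_0||\xi|,\qquad\xi\in\C^2 .
\end{equation}
For $i\ge1$ we have $(\sigma-1)(r_i-r_0)\le0$. Hence $w_i/w_0$ is $\oc(L^{-1})$ and its derivative is $\oc(1)$, so the derivative of $\widehat W$ is bounded. Combining this with $\dot w_0=(r_0+\oc(1))w_0$ and (\ref{eq:5.10}), we get
\begin{equation}\label{eq:5.11}
|\dot W\xi-r_0W\xi|\le C|W\xi|,\qquad\xi\in\C^2 .
\end{equation}

Let $\varphi=(\xi,\eta,\zeta)$ be a unit vector in $\Ker\widetilde T_F(\sigma)$. By (\ref{eq:5.8}) and (\ref{eq:5.9}),
$$\xi+W^t\eta=\oc(\epsilon),\qquad\eta+W\xi=\oc(\epsilon),\qquad\zeta=\oc(\epsilon).$$
Multiply the first relation by $\xi$ and the second by $\eta$. This shows that both $|\xi|^2$ and $|\eta|^2$ are equal to $-\re(W\xi,\eta)+\oc(\epsilon)$. Thus
$$2\re(W\xi,\eta)=-1+\oc(\epsilon),\qquad|W\xi|\le2 .$$
Now (\ref{eq:5.9}) and (\ref{eq:5.11}) give
$$\dot q_\sigma(\varphi)=2\re(\dot W\xi,\eta)+\oc(\epsilon)=-\theta_0L+\oc(1),$$
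which is negative for large $L$.

Finally, at $\sigma=1$ the estimate (\ref{eq:5.10}) yields $\rho_1\ge\rho_2\ge cL^3$. So $\widetilde T_F(1)$ is invertible and has exactly two negative eigenvalues. \hfill\qed

\section{Connected obstacles}

It remains to join the balls. This can be done without changing the number of poles, because curves have zero capacity for $d\ge3$.

\begin{lemma}\label{l:6.1}
Let $F$ be an obstacle and let $Z$ be a finite union of compact smooth arcs. Let $K^\nu$ be a decreasing sequence of obstacles with $\bigcap_\nu K^\nu=F\cup Z$.

$(i)$ If $s\in[0,1]$ and $T_F(s)$ is invertible, then for large $\nu$ the operator $T_{K^\nu}(s)$ is invertible and $I_{K^\nu}(s)=I_F(s)$.

$(ii)$ If $F$ is regular, then $K^\nu$ is regular for large $\nu$.
\end{lemma}

{\it Proof.} Since $Z$ has zero capacity, every function in $C_0^\infty(\R^d\setminus F)$ is a limit in $H^1$ of functions in $C_0^\infty(\R^d\setminus(F\cup Z))$. Hence
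$$\bigcap_\nu\hc_{K^\nu}=\hc_{F\cup Z}=\hc_F .$$
In the Hilbert space $\hc_{K^1}$ with scalar product $q_0$, the orthogonal projections $P_\nu$ onto $\hc_{K^\nu}$ therefore converge strongly to the projection $P$ onto $\hc_F$. The operators $C(\sigma)=T_{K^1}(\sigma)-I$ are compact and depend continuously on $\sigma$. It follows that
$$T_{K^\nu}(\sigma)\oplus I=I+P_\nu C(\sigma)P_\nu\longrightarrow I+PC(\sigma)P=T_F(\sigma)\oplus I$$
in norm, uniformly for $\sigma\in[0,1]$. This proves $(i)$.

Suppose that $(ii)$ is false. By $(i)$, $T_{K^\nu}(1)$ is invertible for large $\nu$. So along a subsequence there are $\sigma^\nu\in(0,1)$ and unit vectors $\varphi^\nu\in\Ker T_{K^\nu}(\sigma^\nu)$ with $\dot q_{\sigma^\nu}(\varphi^\nu)\ge0$. We may assume that $\sigma^\nu\to s\in[0,1]$. Since $\varphi^\nu=-P_\nu C(\sigma^\nu)P_\nu\varphi^\nu$, by compactness a further subsequence converges in norm to a unit vector $\varphi\in\Ker T_F(s)$. Then $0<s<1$ and $\dot q_s(\varphi)\ge0$, which contradicts the regularity of $F$. \hfill\qed\\

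{\it Proof of Theorem \ref{th:2}.} Take $F_1\subset F_2$ from Proposition \ref{p:5.1}. Arrange the balls of $F_2$ in a chain, with those of $F_1$ coming first. Join consecutive balls by pairwise disjoint embedded smooth arcs which meet $F_2$ only at their end points, and do so orthogonally. Let $Z_2$ be the union of all these arcs, and let $Z_1\subset Z_2$ be the union of those joining the balls of $F_1$.

For $l=1,2$ the chain $F_l\cup Z_l$ has a decreasing sequence of smooth closed regular neighbourhoods $K_l^\nu$ which shrink to it. Each $K^\nu_l$ is diffeomorphic to a closed ball. Its complement is connected by the Jordan--Brouwer theorem, so it is an obstacle.

First choose $K_2=K_2^\nu$ with $\nu$ large. By Lemma \ref{l:6.1} and Proposition \ref{p:5.1}$(ii)$, this obstacle is regular and $I_{K_2}(1)=2$. Hence $N_{K_2}(1)=2$ by (b) in Section 2.

Next choose $K_1=K_1^{\nu'}$ with $\nu'$ so large that $K_1\subset K_2$ and Lemma \ref{l:6.1}$(i)$ applies at all the points $s_0,\dots,s_M$. The numbers $I_{K_1}(s_j)$ are then alternately $2$ and $1$. By (a) in Section 2, each of the $M$ intervals $(s_{j+1},s_j)\subset(0,1)$ contains a point $\sigma$ such that $-\ii\sigma$ is a scattering pole of $K_1$. Thus $N_{K_1}(1)\ge M$. \hfill\qed

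\section{Appendix}

Here we establish the oscillation property used in Section 5.

\begin{lemma}\label{l:7.1}
Let $t_0,\dots,t_M$ be distinct real numbers. There exists a function $g$ of the form $(\ref{eq:1.3})$, with pairwise distinct $\theta_i\in(0,1)$, such that
$$(-1)^j\bigl(g(t_j)-1\bigr)>0,\qquad j=0,\dots,M.$$
\end{lemma}

{\it Proof.} Let ${\mathcal C}\subset\R^{M+1}$ be the convex cone of all finite positive combinations of the vectors
$$\Bigl((t_j-\tau)^2e^{2\theta t_j}\Bigr)_{j=0}^M,\qquad\tau\in\R,\quad0<\theta<1.$$
We claim that $(1,\dots,1)$ is an interior point of ${\mathcal C}$. If not, the separation theorem provides a non-zero vector $b=(b_0,\dots,b_M)$ such that $b\cdot v\ge0$ for all $v\in{\mathcal C}$ and $\sum_jb_j\le0$.

The entire function $P(x)=\sum_jb_je^{xt_j}$ does not vanish identically, and $P(0)\le0$. The condition on ${\mathcal C}$ says that
$$P''(x)-2\tau P'(x)+\tau^2P(x)\ge0,\qquad\tau\in\R,\quad0<x<2.$$
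Hence $P\ge0$ and $(P')^2\le PP''$ on $(0,2)$. In particular $P(0)=0$, so $P(x)=cx^l(1+\oc(x))$ with $c\ne0$ and $l\ge1$. But then for small $x>0$ we have
$$P'(x)^2-P(x)P''(x)=c^2x^{2l-2}\bigl(l+\oc(x)\bigr)>0.$$
This contradiction proves the claim.

Consequently, for small $\delta>0$ the vector $(1+(-1)^j\delta)_{j=0}^M$ belongs to ${\mathcal C}$. This gives a function $g$ satisfying the required inequalities. Since they are strict, a small perturbation makes the exponents $\theta_i$ pairwise distinct. \hfill\qed

\end{document}
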